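\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introthree}{Theorem \ref{thm:threefold}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\til}[1]{\tilde{#1}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Kodaira Vanishing and Liftable Terminal Varieties]{Failure of Kodaira Vanishing for Liftable\\ Varieties with Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vanishing theorem of Deligne, Illusie, and Raynaud does not extend to the singularities of the minimal model program. In every characteristic $p$, we construct a projective variety of dimension $O(\log\log p)$ with terminal hypersurface singularities which lifts mod $p^2$ and violates Kodaira vanishing for an ample line bundle. In characteristics $3$ and $5$, we obtain canonical examples of dimension $3$.
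\end{abstract}

\maketitle

Let $X$ be a projective variety of dimension $d$ over an algebraically closed field $k$, and let $L$ be an ample line bundle on $X$. If $X$ is smooth and $k$ has characteristic $0$, then Kodaira's theorem states that
\[
H^i(X,L^{-1})=0\quad\textrm{for }i<d.
\]
Raynaud \cite{raynaud} showed that this is false in characteristic $p$. Deligne, Illusie, and Raynaud \cite[Cor 2.8]{di} then found a hypothesis which restores it: if $X$ is smooth and lifts mod $p^2$, the vanishing holds for $i<\min(d,p)$. In characteristic $0$, smoothness can be relaxed. Kodaira's theorem fails for general normal varieties (see \cite{aj}), but it holds for rational singularities, and hence for the terminal, canonical, and klt singularities of birational geometry. This raises the question of whether the two extensions can be combined:
\begin{quote}
\emph{If $X$ has Cohen-Macaulay klt singularities, lifts mod $p^2$, and has dimension at most $p$, does Kodaira vanishing hold on $X$?}
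\end{quote}
The Cohen-Macaulay hypothesis is forced by the vanishing for high powers of $L$, and it is not automatic in characteristic $p$ \cite{totaro}.

The known positive results assume more than a lift of $X$. Those of Esnault-Viehweg \cite{ev} and Hara \cite{hara} apply when a log resolution lifts together with its exceptional divisor; this is how vanishing on log del Pezzo surfaces is approached in \cite{abl}. Others use a global splitting, either of Frobenius \cite{mr} or, for smooth varieties, of one of its weaker variants \cite{petrov,iy}. Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{bblsz} do apply the method of Deligne-Illusie directly to local complete intersections, and obtain a vanishing theorem in characteristic $0$ in degrees below the codimension of the singular locus. In the negative direction, Cascini and Tanaka \cite{ct} showed that Kawamata-Viehweg vanishing fails on smooth rational surfaces, but with a boundary that does not lift. To our knowledge, the question above has remained open.

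In this paper we show that the answer is no, even for terminal hypersurface singularities, and even when $p$ is doubly exponential in the dimension. Nor does it help to lift to a higher order.

\begin{intromain}
Let $k$ have characteristic $p$ and let $n\geq2$. There is a projective variety $X$ over $k$ of dimension
\[
d\leq 5+\lceil\log_2\log_3 p^n\rceil
\]
and an ample line bundle $L$ on $X$ such that $X$ has terminal hypersurface singularities, $(X,L)$ lifts mod $p^n$, and $H^{d-1}(X,L^{-1})\neq0$. If $n=2$ and $p\geq5$, we can take $d<p$.
\end{intromain}

For example, there is such a fourfold in characteristic $5$ which lifts mod $25$. Allowing canonical singularities, we obtain

\begin{introthree}
Let $k$ have characteristic $p=3$ or $p=5$. There is a projective threefold $X$ over $k$ with canonical hypersurface singularities and an ample line bundle $L$ on $X$ such that $(X,L)$ lifts mod $p^2$ and $H^2(X,L^{-1})\neq0$.
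\end{introthree}

In all of our examples the singular locus is a smooth curve, so the failure occurs in degree equal to its codimension. The singularities are not $F$-pure, and we do not construct lifts to characteristic $0$; see Remark \ref{rmk:limits}.

The construction runs as follows. The example of Cascini and Tanaka consists of a liftable surface $S$ with a boundary $\beta C$, where $C$ is a smooth curve which does not lift. The divisor $pC$, however, always lifts mod $p^2$. A variety over $S$ therefore lifts if its equations involve a local equation $g$ of $C$ only through $g^p$. We use equations of the form
\[
x_1^{a_1}+\dots+x_r^{a_r}+g^p=0.
\]
The cohomology of such a variety sees $C$ with coefficient $\beta=p(1-\sum1/a_i)$, and its singularities are canonical when $\beta<1$. We therefore need a sum of unit fractions which falls short of $1$ by slightly less than $1/p$, and about $\log\log p$ terms suffice. The use of such sums to produce extreme singularities is familiar from \cite[\S8]{kollar} and \cite{etw}.

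This paper is organized as follows. In Section \ref{sec:pairs}, we review the surface $S$ and construct liftable arrangements of hyperplanes in projective bundles over it. As a first application, we obtain a liftable klt pair of dimension $3$ which violates Kawamata-Viehweg vanishing. In Section \ref{sec:covers}, we remove the boundary by taking finite covers. In Section \ref{sec:main}, we compute the resulting singularities, choose the $a_i$, and prove the two theorems above.

\medskip
\noindent\textbf{Notation.} From now on, $k$ is algebraically closed of characteristic $p$. We fix $n\geq2$, and set $q=p^{n-1}$ and $W_n=W_n(k)$. We say $(X,L)$ \emph{lifts mod $p^n$} if it is the reduction of a flat projective $W_n$-scheme with a line bundle. Schemes and line bundles over $W_n$ carry a tilde, which we drop to denote reduction mod $p$; sections keep the same name after reduction. Projective bundles parameterize rank $1$ quotients. When discussing ampleness, we write line bundles additively.

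\section{Kawamata-Viehweg Vanishing for Liftable Pairs}
\label{sec:pairs}

\subsection{Review of the Example of Cascini-Tanaka}
The following surface was studied by Langer \cite{langer}. Let $S$ be the blow-up of $\PP^2_k$ at its $p^2+p+1$ points defined over $\F_p$. Let $H$ be the pullback of a line, $E$ the sum of the exceptional curves, and $C$ the sum of the strict transforms $C_j$ of the $p^2+p+1$ lines defined over $\F_p$. Each of these lines contains $p+1$ of the points, and each point lies on $p+1$ of the lines. Hence
\[
C_j^2=-p\quad\textrm{and}\quad C\sim(p^2+p+1)H-(p+1)E.
\]
The $C_j$ are disjoint, and $C$ meets $E$ transversally. Let
\[
M=\OO_S\big((p^2+1)H-pE\big).
\]
The next lemma is a slight variant of \cite[Thm 3.1]{ct}. We include the proof, as we need a range of coefficients.

\begin{lemma}
\label{l:ct}
We have $H^1(S,M^{-1})\neq0$. If $\beta\in\Q$ satisfies
\begin{equation}
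\label{eq:range}
\frac{p-1}{p}<\beta\leq\frac{p}{p+1},
\end{equation}
then $M-\beta C-bE$ is ample for all sufficiently small rational $b>0$.
\end{lemma}
\begin{proof}
Since $K_S=-3H+E$, Riemann-Roch gives
\[
\chi(M^{-1})=1+\frac{(p^2+1)(p^2-2)-(p^2+p+1)p(p-1)}{2}=-\frac{p(p-1)}{2}.
\]
This is negative, which proves the first assertion. For the second, let $\epsilon=\frac{p}{p+1}-\beta$, so that $0\leq\epsilon<\frac{1}{p(p+1)}$ and
\[
M-\beta C\equiv\frac{1}{p+1}H+\epsilon C.
\]
If $\epsilon=0$, we are done because $-E$ is ample over $\PP^2$. Suppose $\epsilon>0$. The above class has degree $\frac{1}{p+1}-\epsilon p>0$ on each $C_j$ and degree $\epsilon(p+1)>0$ on each exceptional curve. Any other irreducible curve meets $H$ positively and $C$ non-negatively. The class is effective and non-zero, so its square is positive as well. It is therefore ample by the Nakai-Moishezon criterion, and it remains so after a small perturbation.
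\end{proof}

Let $\til{S}$ be the blow-up of $\PP^2_{W_n}$ along sections lifting the $\F_p$-points. It is smooth and projective over $W_n$, and $E$ and $M$ have evident lifts $\til{E}$ and $\til{M}$. We cannot lift $C$, but the following standard observation provides a substitute.

\begin{lemma}
\label{l:power}
There is a line bundle $\til{G}$ on $\til{S}$ with a section $\gamma$ which reduces to $\OO_S(qC)$ with its canonical section.
\end{lemma}
\begin{proof}
Choose an affine open cover of $S$ and local equations $g_\alpha$ for $C$, with $g_\alpha=u_{\alpha\alpha'}g_{\alpha'}$ on overlaps. Lift these functions arbitrarily to $\til{g}_\alpha$ and $\til{u}_{\alpha\alpha'}$ on $\til{S}$. In any ring, $x\equiv y$ mod $p$ implies $x^q\equiv y^q$ mod $p^n$. Hence the units $\til{u}_{\alpha\alpha'}^q$ form a cocycle, and the $\til{g}_\alpha^q$ glue to a section of the line bundle it defines.
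\end{proof}

\subsection{Arrangements in Projective Bundles}
Fix $r\geq2$ and consider the $\PP^{r-1}$-bundle
\[
\pi:\til{P}=\PP(\til{G}\oplus\OO_{\til{S}}^{r-1})\longrightarrow\til{S}.
\]
The summands give a section $h_0$ of $\OO(1)\otimes\pi^*\til{G}^{-1}$ and sections $h_1,\dots,h_{r-1}$ of $\OO(1)$, which are homogeneous coordinates on the fibers. We define one more section $h_r$ of $\OO(1)$ by
\begin{equation}
\label{eq:relation}
\gamma h_0+h_1+\dots+h_r=0,
\end{equation}
and we let $h_\infty$ be the canonical section of $\pi^*\OO(\til{E})$. For $i$ in the index set $I=\{0,1,\dots,r,\infty\}$, let $\til{D}_i$ be the zero scheme of $h_i$. Lastly, let
\[
Z=D_1\cap\dots\cap D_{r-1}\cap\pi^{-1}(C).
\]
This is a smooth curve in the $(r+1)$-fold $P$, and it maps isomorphically to $C$.

\begin{lemma}
\label{l:local}
If $J\subset I$ does not contain $\{1,\dots,r\}$, then $\bigcap_{i\in J}\til{D}_i$ is empty or is smooth over $W_n$ of codimension $|J|$. The intersection $D_1\cap\dots\cap D_r$ has support $Z$ and is disjoint from $D_0$. At a closed point of $Z$, we can trivialize $\OO_P(1)$ so that
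\[
h_1+\dots+h_r+g^q=0,
\]
where $g$ is a local equation for $C$. Moreover, $h_1,\dots,h_{r-1},g$, together with $h_\infty$ if it vanishes at the point, form part of a regular system of parameters.
\end{lemma}
\begin{proof}
On each fiber of $\pi$, the linear forms $h_0,\dots,h_r$ span a space of dimension $r$, so (\ref{eq:relation}) is the only relation among them up to scaling. It involves each of $h_1,\dots,h_r$. A subset omitting one of these is therefore independent on every fiber, and its zero scheme is empty or a projective subbundle. Intersecting with $\til{D}_\infty$ amounts to restricting this subbundle to $\til{E}$. This proves the first assertion.

At a common zero of $h_1,\dots,h_{r-1}$, the section $h_0$ does not vanish. By (\ref{eq:relation}), the section $h_r$ vanishes there if and only if $\gamma$ does, which proves the second assertion. The choice of $g$ trivializes $G=\OO_S(qC)$ in such a way that $\gamma=g^q$, and we trivialize $\OO_P(1)$ so that $h_0=1$. The last assertion holds because $C$ is smooth and transversal to $E$.
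\end{proof}

Define
\[
\til{N}=\omega_{\til{P}/\til{S}}^{-1}\otimes\pi^*\til{M}=\OO(r)\otimes\pi^*(\til{G}^{-1}\otimes\til{M}).
\]

\begin{proposition}
\label{prop:pair}
We have $H^r(P,N^{-1})\neq0$. Let $b_1,\dots,b_r$ be rational numbers, let $\sigma=\sum_{i=1}^r(1-b_i)$, and suppose $\beta=q(1-\sigma)$ satisfies $(\ref{eq:range})$. Then there are rational numbers $b_0,b_\infty\in(0,1)$ with denominators prime to $p$ such that $N-\sum_{i\in I}b_iD_i$ is ample.
\end{proposition}
\begin{proof}
Since $R\pi_*\omega_{P/S}=\OO_S[1-r]$, we see $H^r(P,N^{-1})=H^1(S,M^{-1})$, which is non-zero by Lemma \ref{l:ct}.

By the same lemma, we can choose $b_\infty\in(0,1)$ with denominator prime to $p$ so that $A=M-\beta C-b_\infty E$ is ample. Note that $0<\sigma<1$. Choose $b_0\in(0,\sigma)$ with denominator prime to $p$, and so close to $\sigma$ that $A-\eta G$ is ample, where $\eta=\sigma-b_0$. If $\xi$ denotes the class of $\OO_P(1)$, then
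\begin{align*}
N-\sum_{i\in I}b_iD_i&\equiv r\xi+\pi^*(M-G)-(r-\sigma)\xi-b_0(\xi-\pi^*G)-b_\infty\pi^*E\\
&\equiv\eta\xi+\pi^*(A-\eta G).
\end{align*}
This is $\eta$ times the tautological class of the $\Q$-twist of $G\oplus\OO_S^{r-1}$ by $\eta^{-1}A-G$. The summands of this twist have classes $\eta^{-1}A$ and $\eta^{-1}(A-\eta G)$. Both are ample, and so the tautological class is ample.
\end{proof}

The case $r=2$ already shows that, for $p\geq3$, normal crossings cannot be weakened to klt in the logarithmic vanishing theorems of \cite{ev} and \cite{hara}.

\begin{corollary}
\label{cor:pair}
There is a smooth projective threefold $P$, a klt boundary $\Delta$, and a line bundle $N$ with $N-\Delta$ ample and $H^2(P,N^{-1})\neq0$, such that $(P,N)$ has a lift mod $p^n$ on which every component of $\Delta$ lifts to a smooth divisor.
\end{corollary}
\begin{proof}
Take $r=2$, $\beta=p/(p+1)$, and $b_1=b_2=(1+\beta/q)/2$, and let $\Delta=\sum b_iD_i$ be as in Proposition \ref{prop:pair}. By Lemma \ref{l:local}, it remains to show that $(P,\Delta)$ is klt along $Z$. There we have coordinates $h,g,s$ in which $D_1$ and $D_2$ are given by $h=0$ and $h+g^q=0$, and $D_\infty$, if present, by $s=0$. Blowing up $q$ times the reduced intersection of the strict transforms of $D_1$ and $D_2$ yields a log resolution. The $j^{th}$ exceptional divisor has log discrepancy
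\[
j+1-j(b_1+b_2)=1-j\beta/q>0.\qedhere
\]
\end{proof}

\section{Finite Covers mod $p^n$}
\label{sec:covers}
We now turn the $\Q$-divisor of Proposition \ref{prop:pair} into a line bundle. We use the covering constructions of Bloch-Gieseker \cite{bg} and Kawamata \cite{kawamata}, arranged so that no normalization or resolution is needed. This is what allows us to carry them out over $W_n$.

\begin{lemma}
\label{l:bg}
Let $\til{Y}$ be smooth, projective, and equidimensional over $W_n$, let $\til{B}$ be a line bundle on $\til{Y}$, and let $a\geq1$ be prime to $p$. Let $\mathcal{Z}$ be a finite set of smooth closed subschemes of $Y$. Then there is a finite flat morphism $\mu:\til{Y}'\rightarrow\til{Y}$ of degree prime to $p$ such that $\til{Y}'$ is smooth over $W_n$, the scheme-theoretic preimage of every member of $\mathcal{Z}$ is smooth, and $\mu^*\til{B}$ is an $a^{th}$ power.
\end{lemma}
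\begin{proof}
We can assume $Y\in\mathcal{Z}$. Choose a line bundle $\til{A}$ such that $B\otimes A^a$ is very ample and $H^1(Y,B\otimes A^a)=0$. Every section of $B\otimes A^a$ then lifts to $\til{Y}$. Let $m=\dim Y$. By Bertini's theorem, there are sections $t_0,\dots,t_m$ whose zero schemes cut out a simple normal crossings divisor on each member of $\mathcal{Z}$. In particular, they have no common zero, and so their lifts define a morphism $\til{Y}\rightarrow\PP^m_{W_n}$. Let $\mu$ be the base change along this morphism of
\[
\PP^m_{W_n}\longrightarrow\PP^m_{W_n},\qquad(z_0:\dots:z_m)\longmapsto(z_0^a:\dots:z_m^a).
\]
Then $\mu$ is finite flat of degree $a^m$, and $\mu^*\til{B}=(\OO(1)\otimes\mu^*\til{A}^{-1})^a$.

Where $t_l\neq0$, the cover is obtained by adjoining $a^{th}$ roots of the $t_j/t_l$ for $j\neq l$. At a closed point of a member of $\mathcal{Z}$, those $t_j/t_l$ which vanish are part of a regular system of parameters, and the others are units. Since $a$ is prime to $p$, the preimage of this member is smooth. In particular, $Y'$ is smooth, and so $\til{Y}'$ is smooth by flatness.
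\end{proof}

Given integers $a_1,\dots,a_r\geq2$ which are prime to $p$, where $r\geq2$, we let
\[
V=V(a_1,\dots,a_r)=\Spec k[g,x_1,\dots,x_r]/(g^q+x_1^{a_1}+\dots+x_r^{a_r}).
\]
By the Jacobian criterion, the origin is the only singular point of $V$. Since $V$ is a hypersurface of dimension at least $2$, it is normal.

\begin{theorem}
\label{thm:cover}
Let $r\geq2$ and let $a_1,\dots,a_r\geq2$ be prime to $p$. Suppose that
\[
\beta=q\Big(1-\sum_{i=1}^r\frac{1}{a_i}\Big)
\]
satisfies $(\ref{eq:range})$. Then there is a normal projective variety $X$ of dimension $r+1$ and an ample line bundle $L$ such that $(X,L)$ lifts mod $p^n$ and $H^r(X,L^{-1})\neq0$. The singular locus of $X$ is a smooth curve, along which $X$ is \'etale locally isomorphic to $V\times\A^1$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:pair} with $b_i=1-1/a_i$ for $1\leq i\leq r$, and let $a_0$ and $a_\infty$ be the denominators of $b_0$ and $b_\infty$. For all $i\in I$, we then have $b_i=c_i/a_i$ with $0<c_i<a_i$.

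Let $\mathcal{Z}$ consist of $Z$, $Z\cap D_\infty$, and the intersections $\bigcap_{i\in J}D_i$ for $J\not\supset\{1,\dots,r\}$. These are smooth by Lemma \ref{l:local}. Applying Lemma \ref{l:bg} once for each $i\in I$, each time replacing $\mathcal{Z}$ by its preimage, we obtain a finite flat cover $\mu:\til{P}'\rightarrow\til{P}$ of degree prime to $p$ and line bundles $\til{R}_i$ with
\[
\til{R}_i^{a_i}\simeq\mu^*\OO(\til{D}_i).
\]
Here $\til{P}'$ is smooth over $W_n$, and the preimages of the members of $\mathcal{Z}$ are smooth. Let $\varphi:\til{X}\rightarrow\til{P}'$ be defined, inside the total space of $\bigoplus\til{R}_i$, by the equations
\[
x_i^{a_i}=\mu^*h_i\qquad(i\in I).
\]
We have
\begin{equation}
\label{eq:push}
\varphi_*\OO_{\til{X}}=\bigotimes_{i\in I}\big(\OO\oplus\til{R}_i^{-1}\oplus\dots\oplus\til{R}_i^{-(a_i-1)}\big),
\end{equation}
so $\varphi$ is finite flat and $\til{X}$ is flat and projective over $W_n$. Let
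\[
\til{L}=\varphi^*\Big(\mu^*\til{N}\otimes\bigotimes_{i\in I}\til{R}_i^{-c_i}\Big).
\]
Its reduction $L$ is $\Q$-linearly equivalent to the pullback of $N-\sum b_iD_i$ under a finite morphism, and is therefore ample.

By (\ref{eq:push}) and the projection formula, $\mu^*N^{-1}$ is a direct summand of $\varphi_*L^{-1}$. Since the degree of $\mu$ is prime to $p$, the trace map shows that $N^{-1}$ is a direct summand of $\mu_*\mu^*N^{-1}$. Thus $H^r(X,L^{-1})$ contains $H^r(P,N^{-1})$, which is non-zero.

We now determine the singularities of $X$. The preimage of each member of $\mathcal{Z}$ is smooth of the same codimension, so functions which cut out such a member transversally in $P$ pull back to part of a regular system of parameters on $P'$. Let $y$ be a closed point of $P'$. If $\mu(y)\notin Z$, then the $h_i$ which vanish at $y$ are part of a regular system of parameters. As the $a_i$ are prime to $p$, it follows that $X$ is smooth above $y$.

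Suppose $\mu(y)\in Z$. With the trivialization of Lemma \ref{l:local}, we have \'etale coordinates $h_1,\dots,h_{r-1},g,s$ at $y$, where $s=h_\infty$ if $h_\infty(y)=0$. Near $y$, the equations of $X$ read $x_i^{a_i}=v_ih_i$ for some units $v_i$. After an \'etale base change extracting their roots, we can assume $v_i=1$. The equation with $i=0$ defines an \'etale cover. The one with $i=\infty$ either defines an \'etale cover or replaces the coordinate $s$ by $x_\infty$. The remaining equations are
\[
x_i^{a_i}=h_i\quad(1\leq i<r),\qquad x_r^{a_r}=-(h_1+\dots+h_{r-1}+g^q).
\]
Eliminating $h_1,\dots,h_{r-1}$, we obtain $V\times\A^1$.

In particular, $X$ is normal. We finish by replacing $\til{X}$ with a connected component on whose reduction $H^r(L^{-1})$ is non-zero.
\end{proof}

\section{Kodaira Vanishing for Terminal and Canonical Singularities}
\label{sec:main}

\subsection{Discrepancies}
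In characteristic $0$, the following lemma is a case of Reid's criterion in terms of the Newton polyhedron \cite[\S4]{reid}. We check that the inseparable term $g^q$ does no harm.

\begin{lemma}
\label{l:discrep}
If $\frac1q+\sum_{i=1}^r\frac1{a_i}>1$, then $V$ is canonical. If $\frac1q+\sum_{i=1}^{r-1}\frac1{a_i}>1$, then $V$ is terminal. The same conclusions hold for the product of $V$ with a smooth variety.
\end{lemma}
\begin{proof}
Let $f=g^q+\sum x_i^{a_i}$. For $w=(w_0,\dots,w_r)$ in the positive orthant, let
\[
|w|=w_0+\dots+w_r\quad\textrm{and}\quad m(w)=\min(qw_0,a_1w_1,\dots,a_rw_r).
\]
Choose a regular fan subdividing the orthant such that $m$ is linear on each cone, and let $\rho:U\rightarrow\A^{r+1}$ be the corresponding proper birational toric morphism. Write
\[
\rho^*V=V'+\sum_w m(w)T_w,
\]
where $w$ runs through the primitive generators of the rays and $T_w$ is the associated toric divisor.

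We claim that $V'$ meets every torus orbit transversally. Given a cone $\tau$, let $f_\tau$ be the sum of those terms of $f$ whose weight agrees with $m$ on $\tau$. The open torus maps smoothly onto the orbit of $\tau$, and the intersection of $V'$ with this orbit pulls back to the zero scheme of $f_\tau$. If $f_\tau$ is a monomial, this scheme is empty. Otherwise, $f_\tau$ contains some $x_i^{a_i}$. Then $\partial f_\tau/\partial x_i=a_ix_i^{a_i-1}$ is a unit on the torus, and so the scheme is a smooth divisor. This proves the claim.

It follows that $V'$ is smooth and is the strict transform of $V$. By adjunction,
\[
K_{V'}=\rho^*K_V+\sum_w\big(|w|-m(w)-1\big)T_w|_{V'}.
\]
If $w$ is a standard basis vector, then $\rho$ is an isomorphism near the open orbit of $T_w$, and so no component of $T_w|_{V'}$ is exceptional. Let $w$ be any other generator. If $m(w)=0$, then its coefficient is $|w|-1\geq1$. If $m(w)>0$, the first hypothesis gives
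\[
|w|\geq m(w)\Big(\frac1q+\sum_{i=1}^r\frac1{a_i}\Big)>m(w),
\]
so the coefficient is non-negative. The second hypothesis gives $|w|-w_r>m(w)$ in the same way. Since $w_r\geq1$, the coefficient is then positive.

As $V'$ is smooth, this proves the assertions about $V$. Taking the product with a smooth variety does not change the coefficients.
\end{proof}

\begin{theorem}
\label{thm:threefold}
Let $k$ have characteristic $p=3$ or $p=5$. There is a projective threefold $X$ over $k$ with canonical hypersurface singularities and an ample line bundle $L$ on $X$ such that $(X,L)$ lifts mod $p^2$ and $H^2(X,L^{-1})\neq0$.
\end{theorem}
\begin{proof}
Take $n=2$ and $r=2$. Let $(a_1,a_2)=(2,4)$ if $p=3$, and let $(a_1,a_2)=(2,3)$ if $p=5$. In both cases $\beta=p/(p+1)$, so Theorem \ref{thm:cover} applies. The singularities are canonical by Lemma \ref{l:discrep}; in fact, $V$ is a rational double point of type $E_6$ or $E_8$, respectively.
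\end{proof}

\subsection{The Choice of Exponents}
For general $p$, we find the $a_i$ by the greedy algorithm for unit fractions, modified so as to avoid multiples of $p$.

\begin{lemma}
\label{l:greedy}
There are integers $a_1,\dots,a_r\geq2$ prime to $p$, with
\[
2\leq r\leq4+\lceil\log_2\log_3(pq)\rceil,
\]
such that $\beta=q(1-\sum_{i=1}^r\frac1{a_i})$ satisfies $(\ref{eq:range})$ and $\frac1q+\sum_{i=1}^{r-1}\frac1{a_i}>1$.
\end{lemma}
\begin{proof}
Let $e_0=1-\frac{p-1}{pq}$. Given $e_i\in(0,1)$, let $a_{i+1}$ be the least integer which is prime to $p$ and greater than $1/e_i$, and let $e_{i+1}=e_i-1/a_{i+1}$. Then $a_{i+1}\geq2$ and $0<e_{i+1}<e_i$. If we stop after $r$ steps, we have
\[
\beta=\frac{p-1}{p}+qe_r\quad\textrm{and}\quad\frac1q+\sum_{i=1}^{r-1}\frac1{a_i}=1+\frac1{pq}-e_{r-1}.
\]
Setting $u_i=1/(2e_i)$, we see that it suffices to arrange
\begin{equation}
\label{eq:goal}
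u_{r-1}>\frac{pq}{2}\quad\textrm{and}\quad u_r\geq\frac{pq(p+1)}{2}.
\end{equation}

One of any two consecutive integers is prime to $p$, so $a_{i+1}\leq 2+1/e_i$. It follows that $e_{i+1}\leq2e_i^2/(1+2e_i)$; that is,
\[
u_{i+1}\geq u_i(u_i+1).
\]
Since $u_0>1/2$, we obtain $u_1>3/4$, $u_2>21/16$, and $u_3>3$. Hence $u_{3+j}>3^{2^j}$ for all $j\geq0$.

Let $r-1$ be the least index for which $u_{r-1}>pq/2$. The last inequality gives the upper bound on $r$, and $r\geq2$ because $u_0<1$. Since $q\geq2$, we have
\[
u_r>\frac{pq}{2}\Big(\frac{pq}{2}+1\Big)\geq\frac{pq(p+1)}{2},
\]
which proves (\ref{eq:goal}).
\end{proof}

\begin{theorem}
\label{thm:main}
Let $k$ have characteristic $p$ and let $n\geq2$. There is a projective variety $X$ over $k$ of dimension
\[
d\leq 5+\lceil\log_2\log_3 p^n\rceil
\]
and an ample line bundle $L$ on $X$ such that $X$ has terminal hypersurface singularities, $(X,L)$ lifts mod $p^n$, and $H^{d-1}(X,L^{-1})\neq0$. If $n=2$ and $p\geq5$, we can take $d<p$.
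\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:cover} to the exponents of Lemma \ref{l:greedy}. The resulting variety is terminal by Lemma \ref{l:discrep}. It has dimension $d=r+1$, and $pq=p^n$, so we obtain the stated bound.

Now let $n=2$. If $p\geq11$, then $\log_3p^2\leq p/2$, and so $d\leq5+\log_2p<p$. If $p=7$, the algorithm of Lemma \ref{l:greedy} begins with $2,3,23$ and reaches $e_3=5/6762<1/49$, so $r=4$ and $d=5$. If $p=5$, it begins with $2,3$ and reaches $e_2=1/150<1/25$, so $r=3$ and $d=4$. In this last case, $V$ is given by $g^5+x_1^2+x_2^3+x_3^{151}=0$.
\end{proof}

It follows that a vanishing theorem for liftable terminal varieties, if one exists in large characteristic, needs a lower bound on $p$ which is at least doubly exponential in the dimension.

\begin{corollary}
Let $d\geq6$ and let $p\leq3^{2^{d-6}}$. Then Kodaira vanishing fails on some projective $d$-fold over $k$ which has terminal hypersurface singularities and lifts mod $p^2$.
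\end{corollary}
\begin{proof}
We have $\log_2\log_3p^2\leq d-5$, so Theorem \ref{thm:main} gives an example $(X,L)$ of dimension at most $d$. By the K\"unneth formula, $(X\times\PP^1,L\boxtimes\OO(2))$ is an example of dimension one greater, and we repeat this as needed.
\end{proof}

We end by recording two cases which our construction does not decide.

\begin{remark}
\label{rmk:limits}
First, the singularities of $X$ are not $F$-pure. Indeed, $\sum1/a_i<1$, so every monomial of $(g^q+\sum x_i^{a_i})^{p-1}$ is divisible by the $p^{th}$ power of a variable, and Fedder's criterion \cite{fedder} applies. Our examples therefore do not settle Kodaira vanishing for liftable strongly $F$-regular varieties. Second, the variety $X$ depends on $n$. We do not know whether Kodaira vanishing holds for Cohen-Macaulay terminal varieties of dimension at most $p$ which lift to $W(k)$.
\end{remark}

\end{document}
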